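\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\epsilon}
\newcommand{\dd}{\partial}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\std}{\operatorname{std}}

\begin{document}

\title[Unconditional obstructions to reversing surgery]{Unconditional obstructions to reversing \\ Lagrangian surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

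\begin{abstract}
Lagrangian surgery removes a double point from an immersed Lagrangian filling and lowers its Euler characteristic by two. We show that how far this trade can be reversed is not determined by the smooth type and the classical invariants of the boundary. For every $k$ we construct $k$ smoothly isotopic Legendrian links with equal classical invariants, all admitting embedded, Maslov-$0$, exact fillings. The $m$-th link bounds an oriented immersed Lagrangian with exactly $p$ double points, all positive, if and only if $p\le k^2-k+m$. The obstruction assumes nothing about exactness, the Maslov class, or the actions and indices of double points, and it survives in quantitative form when negative double points are allowed. To prove it, we extract an embedded annulus and two embedded disks from a hypothetical immersed filling, and then show by Floer theory that the annulus cannot avoid both disks.
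\end{abstract}

\maketitle

\section{Introduction}

A basic question about a link in the $3$-sphere is which Euler characteristics and numbers of double points occur among the immersed surfaces that it bounds in the $4$-ball. Any double point can be exchanged for a handle. The opposite exchange can fail, and its failure has been detected with Heegaard Floer homology \cite{OS} and with instantons \cite{DS}.

The same geography problem makes sense for Lagrangian surfaces bounded by a Legendrian link $\Lambda$, where the exchange is Lagrangian surgery \cite{LS,Pol}. If $L$ is an oriented, immersed Lagrangian filling of $\Lambda$ with $p_+$ positive and $p_-$ negative double points, then
\begin{equation}\label{eq:tb}
\tb(\Lambda)=-\chi(L)+2(p_+-p_-).
\end{equation}
Thus undoing surgeries on an embedded filling can only produce fillings with $p_-=0$.

Capovilla-Searle, Legout, Limouzineau, Murphy, Pan and Traynor \cite{CLLMPT} asked whether surgery can always be undone. By counting augmentations, they found fillings for which it cannot. Their obstruction concerns exact, Maslov-$0$ fillings whose double points have action $0$, a hypothesis that, as they point out, is not generic. The other symplectic obstructions known to us also restrict the class of fillings, by asking for a generating family \cite{Pez} or for an augmentation of the Legendrian lift \cite{PR}. The relation between immersed fillings and rulings is discussed further in \cite{CP}. These restrictions have a common source: an arbitrary immersed Lagrangian may bound holomorphic disks that prevent its Floer theory from being defined.

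This leaves a more basic question. If \emph{all} oriented Lagrangian immersions are admitted, does the geography depend on anything besides the smooth link type and the classical invariants? We show that it does, and that the dependence is unbounded. Our strategy avoids Floer theory for immersed surfaces. We first use topology to find embedded components inside an immersed filling, and then obstruct the disjointness of those components.

\subsection{From immersed fillings to embedded components}
A component of an immersed filling is the image of a component of its domain. Call a component \textbf{clean} if it passes through no negative double point. Classical invariants control clean components: by \eqref{eq:tb} they decide whether such a component is embedded, and two clean components are disjoint exactly when their boundaries have linking number $0$. An elementary count produces many clean components.

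\begin{proposition}\label{prop:count}
Let $\Lambda$ be an oriented Legendrian link, and let $\Lambda^0\subset\Lambda$ be a sublink containing exactly half of its components. Every oriented, immersed Lagrangian filling $L$ of $\Lambda$ has at least $\frac12\chi(L)-2p_-$ clean components whose boundary lies in $\Lambda^0$.
\end{proposition}

\subsection{An obstruction to disjoint fillings}
For $\varphi\in\R/\pi\Z$, consider the Lagrangian plane and the Legendrian unknot
$$\Pi_\varphi=e^{i\varphi}\R^2\subset\C^2,\qquad C_\varphi=\Pi_\varphi\cap S^3.$$
Any two of these circles form a Legendrian Hopf link.

\begin{theorem}\label{thm:annulus}
Let $0<\alpha<\frac\pi2<\beta<\pi$. Let $A$ be an embedded Lagrangian annulus filling $C_\alpha\cup C_\beta$, and let $\Delta$ and $\Delta'$ be embedded Lagrangian disks filling $C_0$ and $C_{\pi/2}$. Then $A$ intersects $\Delta\cup\Delta'$.
\end{theorem}

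The annulus can avoid either disk separately. It can avoid both if $\alpha$ and $\beta$ lie on the same side of $\frac\pi2$. Theorem~\ref{thm:annulus} therefore detects the cyclic order of the four circles, which a smooth isotopy can change.

That the cyclic order is a Legendrian invariant is due to Mishachev \cite{Mis}, and we use the same differential graded algebra. The statement is also suggested by the known picture of the two annuli filling the Hopf link \cite{EHK,DET} and by Thomson's theorem that there are no others \cite{Tho}. Our proof does not need that classification.

\subsection{Obstructions to reversing Lagrangian surgery}
Combining the two results gives our main theorem.

\begin{theorem}\label{thm:main}
For each $k\geq1$ there are oriented Legendrian links $\Lambda_{k,1},\dots,\Lambda_{k,k}$, each consisting of $4k$ unknots with $\tb=-1$ and rotation number $0$. They are smoothly isotopic as oriented links, they have $\tb(\Lambda_{k,m})=2k^2-2k$, and they satisfy the following.
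\begin{enumerate}
\item For every $0\le p\le k^2-k+m$, the link $\Lambda_{k,m}$ has an oriented, immersed, Maslov-$0$, exact Lagrangian filling with exactly $p$ double points. These are all positive, of action $0$ and of index $0$.
\item Every oriented, immersed Lagrangian filling $L$ of $\Lambda_{k,m}$, exact or not, satisfies
$$\chi(L)\le 2m+4p_-.$$
\end{enumerate}
Consequently, $\Lambda_{k,m}$ has an oriented, immersed Lagrangian filling with exactly $p$ double points, all positive, if and only if $0\le p\le k^2-k+m$.
\end{theorem}

Taking $p=0$ shows that all of these links have embedded, Maslov-$0$, exact fillings. A single smooth link type, with fixed classical invariants, thus carries $k$ different Lagrangian geographies.

\begin{corollary}\label{cor:reverse}
Let $m<k$. The filling of $\Lambda_{k,m}$ with $k^2-k+m$ double points in Theorem~\ref{thm:main}(1) does not arise from Lagrangian surgery on any immersed Lagrangian filling. Nevertheless, for each $1\le j\le k-m$, the link bounds a smooth, oriented, immersed surface with $j$ more double points, all positive, and with Euler characteristic larger by $2j$.
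\end{corollary}

A bounded number of extra double points does not remove the discrepancy.

\begin{corollary}\label{cor:gap}
The link $\Lambda_{k,1}$ bounds a smooth, oriented, immersed surface of Euler characteristic $2k$ with $k^2$ double points. Every oriented, immersed Lagrangian filling of $\Lambda_{k,1}$ with this Euler characteristic has at least $k^2+k-1$ double points.
\end{corollary}

\begin{remark}
By Rutherford's theorem \cite{Ru}, the $2$-graded ruling polynomial is determined by the HOMFLY-PT polynomial and $\tb$. It is therefore the same for $\Lambda_{k,1},\dots,\Lambda_{k,k}$. So the version of the ruling polynomial obstruction of \cite{CLLMPT} that refers only to orientations cannot detect Theorem~\ref{thm:main}.
\end{remark}

\begin{remark}
Our examples are links, and the smallest obstructed one, $\Lambda_{2,1}$, has eight components. Proposition~\ref{prop:count} gives nothing for connected surfaces, and we do not settle the corresponding question for knots. We also do not claim that the coefficient $4$ in Theorem~\ref{thm:main}(2) is optimal.
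\end{remark}

\noindent\textbf{Outline:} Section~\ref{sec:bg} fixes the conventions for immersed fillings and surgery, and proves Proposition~\ref{prop:count}. Section~\ref{sec:lch} states what we need from Legendrian contact homology and wrapped Floer theory. Theorem~\ref{thm:annulus} is proved in Section~\ref{sec:annulus}. In Section~\ref{sec:ex} we construct the links and prove Theorem~\ref{thm:main} and its corollaries.

\section{Immersed fillings and their double points}\label{sec:bg}

\subsection{Fillings and exactness}
Write $z=q+ip\in\C^2$ with $q,p\in\R^2$. The form $\lambda=\frac12(q\cdot dp-p\cdot dq)$ is a primitive of the standard symplectic form and defines the standard contact structure on $S^3$.

\begin{definition}
An \textbf{immersed Lagrangian filling} of a Legendrian link $\Lambda\subset S^3$ is a proper Lagrangian immersion $\Sigma\to\C^2$, with image $L$, such that:
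\begin{enumerate}
\item outside a ball, it is an embedding onto the cone over $\Lambda$;
\item its multiple points are transverse double points; and
\item $\Sigma$ has no closed component.
\end{enumerate}
We put $\chi(L)=\chi(\Sigma)$. If $\Lambda$ is oriented, an \textbf{oriented} filling carries an orientation inducing that of $\Lambda$. The filling is \textbf{exact} if the pullback of $\lambda$ has a primitive that vanishes at infinity.
\end{definition}

A Legendrian isotopy extends to a Hamiltonian isotopy of $\C^2$ that is conical at infinity, so it carries collections of fillings along and preserves their intersections. After a compactly supported Hamiltonian isotopy, finitely many fillings miss the origin, and then by Sard's theorem they miss a closed ray. The complement of that ray is the symplectization of $\R^3_{\std}$. We may therefore regard fillings as lying in $\R\times\R^3_{\std}$, as in \cite{CLLMPT}.

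The following formula is standard; the embedded case is in \cite{Cha}.

\begin{lemma}\label{lem:tb}
Equation~\eqref{eq:tb} holds for every oriented, immersed Lagrangian filling.
\end{lemma}

\begin{proof}
Choose a generic vector field $w$ on $\Sigma$ that is radial and outward at infinity, and push $L$ off itself along the normal field $iw$. At infinity this is the Reeb push-off, so the intersection number of the two surfaces is $\tb(\Lambda)$. If $e_1,e_2$ is a basis of a Lagrangian plane, then $e_1,e_2,ie_1,ie_2$ is a negative basis of $\C^2$. Hence the zeros of $w$ contribute $-\chi(L)$. Each double point contributes twice its sign.
\end{proof}

Values of a primitive at infinity can be adjusted freely; compare \cite[Section 10.1]{CDRGG}.

\begin{lemma}\label{lem:constants}
Suppose that the pullback of $\lambda$ to an immersed filling has a primitive $\psi$. The filling can be made exact by changing it outside any given ball and inside an arbitrarily thin conical neighborhood of its ends. The change creates no double points, and the new primitive equals $\psi$ inside the ball.
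\end{lemma}

\begin{proof}
On the cone over a component $K$ of $\Lambda$, the function $\psi$ is constant. Replace this cone by
$$\{re^{i\zeta(r)}x : x\in K\},$$
where $\zeta$ is compactly supported at large $r$. On the new cylinder $\lambda$ restricts to the closed form $\frac12r^2\zeta'(r)\,dr$. So the cylinder is Lagrangian, and the value of the primitive at infinity changes by $-\int r\zeta(r)\,dr$. This can be any real number with $|\zeta|$ as small as we like.
\end{proof}

The first homology of a disk or an annulus is generated by its Legendrian boundary. Lemma~\ref{lem:constants} thus applies to every filling whose components are disks and annuli.

\subsection{Action, index and Lagrangian surgery}\label{ssec:surgery}
The notions in this subsection are used only to construct fillings. Details can be found in \cite[Sections 2 and 3.1]{CLLMPT}.

Given a primitive $\psi$, a double point has \textbf{action $0$} if $\psi$ takes the same value at its two preimages. On the graph of $d\Phi$, for a function $\Phi(q)$, one primitive is
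\begin{equation}\label{eq:primitive}
\psi=\tfrac12\,q\cdot p-\Phi.
\end{equation}

A filling is \textbf{Maslov-$0$} if its Maslov class vanishes. We then choose a Maslov potential on each component, and its parity orients that component. This assigns an \textbf{index} to each double point. Suppose that the two sheets are the graphs of $d\Phi$ and $d\Phi'$, with potentials $\mu$ and $\mu'$, and that they meet at a critical point of $\Phi-\Phi'$ of Morse index $\nu$. Up to sign, the index of the double point is
\begin{equation}\label{eq:index}
\mu-\mu'+\nu-1.
\end{equation}
The double point is positive exactly when its index is even.

Lagrangian surgery replaces two small disks through a double point by an embedded Lagrangian annulus \cite{LS,Pol}.

\begin{proposition}[{\cite[Proposition 3.1 and Lemma 3.2]{CLLMPT}}]\label{prop:surgery}
At a double point of action $0$ and index $0$ of a Maslov-$0$, exact filling, Lagrangian surgery can be performed so that the primitive and the Maslov potential extend over the new annulus. The result is a Maslov-$0$, exact filling whose remaining double points have unchanged actions and indices.
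\end{proposition}

\subsection{Proof of Proposition~\ref{prop:count}}
For a component $S$ of $L$, let $h(S)$ be the number of its boundary circles in $\Lambda^0$, and let $h'(S)$ be the number of the others. Then $\chi(S)\le 2-h(S)-h'(S)$. Since $\Lambda^0$ contains half of the components, $\sum_S(h(S)-h'(S))=0$. Therefore
$$\chi(L)=\sum_S\big(\chi(S)+h(S)-h'(S)\big)\le\sum_S\big(2-2h'(S)\big)\le 2\,\#\{S: h'(S)=0\}.$$
Each negative double point lies on at most two components, so at most $2p_-$ components fail to be clean. \qed

\section{Legendrian contact homology and wrapped Floer theory}\label{sec:lch}

All coefficients are in $\Z_2$, and gradings will play no role.

\subsection{Augmentations and mixed complexes}
Let $\Lambda\subset\R^3_{\std}$ be a chord generic Legendrian link. Its Chekanov--Eliashberg DGA $(\alg(\Lambda),\dd)$ is the free unital algebra on the Reeb chords, with differential counting rigid holomorphic disks \cite{Che}. The counts in the Lagrangian projection and in the symplectization agree \cite{DR}.

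An \textbf{augmentation} is a unital algebra map $\e:\alg(\Lambda)\to\Z_2$ with $\e\circ\dd=0$. An embedded, exact filling induces an augmentation, well defined up to DGA homotopy \cite{EHK}. Homotopic augmentations differ by a map of the form $\Omega\circ\dd$. Hence \emph{the value of the induced augmentation on a cycle depends only on the filling}.

Now let $\Lambda=\Lambda_0\sqcup\Lambda_1$, and let $\e_i$ be an augmentation of $\alg(\Lambda_i)$. Chords joining $\Lambda_0$ and $\Lambda_1$ are \textbf{mixed}, and the others are \textbf{pure}. The mixed chords running in one fixed direction generate a \textbf{mixed complex}. Its differential $d$ is obtained from $\dd$ by keeping the words with exactly one mixed letter and applying $\e_0$ and $\e_1$ to the pure letters.

\begin{theorem}[{\cite[Theorem 6.6]{CDRGG}; see also \cite{Ekh,DR}}]\label{thm:acyclic}
Let $L_0$ and $L_1$ be disjoint, embedded, exact Lagrangian fillings of $\Lambda_0$ and $\Lambda_1$. Then both mixed complexes, formed with the augmentations induced by $L_0$ and $L_1$, are acyclic.
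\end{theorem}

The cited result says that the Cthulhu complex of a transverse pair of embedded, exact cobordisms in $\R\times\R^3_{\std}$ is acyclic. That complex is generated by intersection points and by the mixed chords of one direction at the two ends. For disjoint fillings only the chords at the positive end remain, and the complex is dual to a mixed complex. Exchanging $L_0$ and $L_1$ gives the other direction.

\subsection{Copies of the unknot}
The unknot with $\tb=-1$ has a Lagrangian projection with a single chord $a$. With a base point $t$ and a suitable orientation, $\dd a=1+t$.

\begin{example}[The $n$-copy]\label{ex:copy}
Take $n$ small Reeb push-offs of this unknot, numbered consecutively, and perturb them by a Morse function with two critical points. The DGA of this link was studied in \cite{Mis}. We use the description in \cite[Proposition 4.14]{NRSSZ}, with all base point variables set to $1$.

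The generators are $a^{ij}$ for all $i,j$, and $x^{ij},y^{ij}$ for $i<j$. The ordered pair $ij$ records the components at the two ends of the chord. Let $\mathbf A=(a^{ij})$, and let $\mathbf X=(x^{ij})$ and $\mathbf Y=(y^{ij})$ be strictly upper triangular. Then
\begin{equation}\label{eq:copy}
\dd\mathbf A=\mathbf X+\mathbf Y\mathbf A+\mathbf A\mathbf Y,\qquad
\dd\mathbf X=\mathbf Y\mathbf X+\mathbf X\mathbf Y,\qquad
\dd\mathbf Y=\mathbf Y^2.
\end{equation}
The DGA of a sublink is given by the same formulas, with the indices restricted to the components of that sublink.
\end{example}

\section{Obstructions to disjoint Lagrangian fillings}\label{sec:annulus}

\begin{proof}[Proof of Theorem~\ref{thm:annulus}]
Suppose that $A$ is disjoint from both $\Delta$ and $\Delta'$. By Lemma~\ref{lem:constants}, we may assume that all three fillings are exact.

The circles $C_\varphi$ are the images of the standard unknot $C_0$ under the Reeb flow. Scaling the angles $0<\alpha<\frac\pi2<\beta$ towards $0$ is a Legendrian isotopy to four small Reeb push-offs. We may thus assume that the boundary is the $4$-copy of Example~\ref{ex:copy}, with the components of $\dd A$ alternating with the other two. Before scaling we may rotate the angles, so that any one of the four circles comes first. We use this freedom to arrange that $\dd A$ consists of components $1$ and $3$. After possibly exchanging the names of the disks, $\dd\Delta$ is component $2$ and $\dd\Delta'$ is component $4$.

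\textit{Step 1: the annulus.} In the DGA of $\dd A$, Equation~\eqref{eq:copy} gives
$$\dd y^{13}=\dd a^{31}=0,\qquad \dd a^{11}=y^{13}a^{31},\qquad \dd a^{13}=x^{13}+y^{13}a^{33}+a^{11}y^{13}.$$
Let $\e$ be an augmentation induced by $A$. The values $\e(y^{13})$ and $\e(a^{31})$ depend only on $A$, since these chords are cycles. From $\e(\dd a^{11})=0$ we obtain
\begin{equation}\label{eq:product}
\e(y^{13})\,\e(a^{31})=0.
\end{equation}

\textit{Step 2: the first disk.} For the pair $(A,\Delta)$, consider the mixed complex generated by $a^{12},a^{32},x^{12},y^{12}$. Equation~\eqref{eq:copy}, with indices in $\{1,2,3\}$, gives
$$da^{32}=\e(a^{31})\,y^{12},\qquad dx^{12}=dy^{12}=0.$$
If $\e(a^{31})=0$, then $d$ has rank at most $1$ on a $4$-dimensional space, so the complex is not acyclic. By Theorem~\ref{thm:acyclic}, $\e(a^{31})=1$.

\textit{Step 3: the second disk.} For the pair $(A,\Delta')$, consider the mixed complex generated by $a^{i4},x^{i4},y^{i4}$ with $i\in\{1,3\}$. With indices in $\{1,3,4\}$, we find
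$$dx^{34}=dy^{34}=0,\qquad dy^{14}=\e(y^{13})\,y^{34},\qquad dx^{14}=\e(y^{13})\,x^{34}+\e(x^{13})\,y^{34}.$$
If $\e(y^{13})=0$, then $\e(\dd a^{13})=0$ forces $\e(x^{13})=0$. In that case $d$ has rank at most $2$ on a $6$-dimensional space, so again the complex is not acyclic. Hence $\e(y^{13})=1$.

Steps 2 and 3 contradict \eqref{eq:product}.
\end{proof}

\section{Examples of obstructed fillings}\label{sec:ex}

\subsection{The links $\Lambda_{k,m}$}
Orient $\Pi_\varphi$ by the standard orientation of $\R^2$, and give $C_\varphi$ the boundary orientation. Let $R$ be the rotation of $\R^2$ by $\frac\pi2$, extended complex linearly to $\C^2$, and put
$$\tau(z)=iRz.$$
This unitary map preserves $\lambda$ and sends the oriented plane $\Pi_\varphi$ to $\Pi_{\varphi+\pi/2}$.

On $\R^2\setminus\{0\}$, the function $q_1|q|$ is homogeneous of degree $2$ and has no critical point. So the graphs of $c\,d(q_1|q|)$, for $c\in\R$, are pairwise disjoint Lagrangian cones. Let $K_c\subset S^3$ be their links. These are Legendrian unknots, which we orient continuously starting from $K_0=C_0$.

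\begin{definition}
For $1\le m\le k$, the link $\Lambda_{k,m}$ is the union of the following four families of $k$ circles:
\begin{itemize}
\item $D$ consists of circles $K_c$, for $k$ distinct, sufficiently small values of $c$;
\item $E$ consists of circles $\tau(K_c)$, for $k$ distinct, sufficiently small values of $c$;
\item $P$ consists of $k$ circles $C_\varphi$ with $\varphi\in(\frac\pi4,\frac{3\pi}8)$;
\item $N$ consists of $m$ \textbf{near} circles $C_\varphi$ with $\varphi\in(\frac\pi8,\frac\pi4)$, and $k-m$ \textbf{far} circles $C_\varphi$ with $\varphi\in(\frac{5\pi}8,\frac{7\pi}8)$.
\end{itemize}
The circles of $D$ and $P$ keep their orientations, and those of $E$ and $N$ are reversed.
\end{definition}

The Legendrian isotopy class does not depend on the choices. Every component is Legendrian isotopic to $C_0$, so it has $\tb=-1$ and rotation number $0$.

\begin{lemma}\label{lem:links}
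For fixed $k$, the oriented links $\Lambda_{k,m}$ are smoothly isotopic. The linking numbers of distinct components are
$$
\begin{array}{c|rrrr}
 & D & P & E & N\\ \hline
D & 0 & -1 & 1 & 1\\
P & -1 & -1 & 1 & 1\\
E & 1 & 1 & 0 & -1\\
N & 1 & 1 & -1 & -1
\end{array}
$$
and $\tb(\Lambda_{k,m})=2k^2-2k$.
\end{lemma}

\begin{proof}
The group $SO(2)$ acts freely on $S^3$ with quotient $S^2$, and each $C_\varphi$ is an oriented orbit. The families $D$ and $E$ lie over two small disks in $S^2$. Each remaining component is the fiber over a point outside these disks. Moving one such point along a path that avoids the disks and the other points turns a near circle into a far one. This gives the smooth isotopies.

Distinct planes $\Pi_\varphi$ meet once, negatively, so $\lk(C_\varphi,C_{\varphi'})=-1$. Since $K_c$ is close to $C_0$, this determines every entry except the two zeros. For those, choose a smooth, positive, nondecreasing function $\rho(r)$ that equals $1$ near $r=0$ and equals $r$ for large $r$. Put
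\begin{equation}\label{eq:f0}
f_0(q)=q_1\rho(|q|).
\end{equation}
Then $\dd f_0/\dd q_1>0$, so the graphs of $c\,df_0$ are pairwise disjoint disks filling the circles $K_c$.

The sum of the linking numbers over unordered pairs is $2k^2-k(k-1)$. Hence $\tb(\Lambda_{k,m})=-4k+2(k^2+k)=2k^2-2k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(1)}
By Proposition~\ref{prop:surgery}, it is enough to construct the filling with $p=k^2-k+m$. It will consist of $2m$ disks and $2k-m$ annuli. We first prepare two functions.

\begin{lemma}\label{lem:functions}
There are smooth functions $F$ on $\{|q|\geq1\}$ and $f$ on $\R^2$ such that:
\begin{enumerate}
\item $dF=d(-2|q|^2)$ near $|q|=1$, and $f=q_1$ near the origin;
\item $dF=df=d(q_1|q|)$ outside a compact set;
\item $f$ has no critical point, and $F$ has exactly one, called $q_*$;
\item in suitable coordinates $(u,v)$ centered at $q_*$, we have $F=uv$ and $f=u$.
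\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=|q|^2$, let $\theta$ be the polar angle, and set $F=H(s)\cos\theta-G(s)$. Choose $H$ with $|H'|<2$, with $H=0$ near $s=1$, and with $H=s$ for all $s$ beyond some $s_1$. Choose $G$ with $G=2s$ for $s\le s_1$ and $G=0$ for large $s$. We also require that $G'>-1$, and that $G'=1$ at exactly one point, where $G''<0$.

For $s\le s_1$ we have $\dd F/\dd s<0$. For $s\geq s_1$, a critical point satisfies $\sin\theta=0$ and $\cos\theta=G'(s)$. There is exactly one solution $q_*$, and it is a nondegenerate saddle. Subtract a constant so that $F(q_*)=0$. The Morse lemma then gives coordinates with $F=uv$.

Near a nonzero point of its zero set, the function $f_0$ of \eqref{eq:f0} is the first coordinate of a chart. Choose the sign of the second coordinate so that this chart is oriented like $(u,v)$. Some compactly supported diffeomorphism of $\R^2\setminus\{0\}$ takes a neighborhood of $q_*$ to a neighborhood of that point and matches the two charts. Let $f$ be the pullback of $f_0$ by this diffeomorphism.
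\end{proof}

In what follows we first choose $\kappa>0$ small, and then choose $\eta>0$ small depending on $\kappa$.

\textit{Step 1: disjoint annuli.} Let $\gamma$ be a properly embedded arc in the open upper half-plane that consists of two radial rays outside the disk of radius $\frac12$. Put
$$A_\gamma=\{wx : w\in\gamma,\ x\in\R^2,\ |x|=1\}.$$
The form $\lambda$ restricts to the closed form $\frac12\operatorname{Im}(\bar w\,dw)$, so $A_\gamma$ is an embedded Lagrangian annulus. This is the familiar model of a Lagrangian handle \cite{Pol}. If the rays have arguments $\varphi$ and $\varphi'$, then $A_\gamma$ fills $C_\varphi\cup C_{\varphi'}$, with one of the two orientations reversed. Disjoint arcs give disjoint annuli. An arc in an open quadrant gives an annulus disjoint from $\Pi_0\cup\Pi_{\pi/2}$.

For $1\le b\le k-m$, let $\delta_b=\arctan(4\kappa b)$. Choose three nested families of arcs, all pairwise disjoint:
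\begin{itemize}
\item in the first quadrant, join the $m$ near rays of $N$ to the $m$ rays of $P$ of smallest argument;
\item in the first quadrant, join the other $k-m$ rays of $P$ to the rays of arguments $\frac\pi2-\delta_b$;
\item in the second quadrant, join the $k-m$ far rays of $N$ to the rays of arguments $\pi-\delta_b$.
\end{itemize}
The annuli of the third family have ends on the planes $\Pi_{-\delta_b}=\{p=-4\kappa b\,q\}$. Those of the second family have ends on the planes $\tau(\Pi_{-\delta_b})$.

\textit{Step 2: the sheets near $\Pi_0$.} For $1\le j\le k$, let $b_j=\max(j-m,0)$. Choose real numbers $c_j$ so that the points $(b_j,c_j)$ are distinct and no three of them lie on a nonvertical line. Let $\sigma$ be a cutoff function that vanishes near $|q|=1$ and equals $1$ near $q_*$ and near infinity. Define
$$
\Phi_j=
\begin{cases}
\kappa\eta\,c_jf & \text{on }\R^2,\text{ if } j\le m,\\
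\kappa\,(b_jF+\eta\,c_j\sigma f) & \text{on }\{|q|\geq1\},\text{ if } j>m.
\end{cases}
$$
For $j\le m$, add the graph of $d\Phi_j$ as a disk component. For $j>m$, the graph agrees with $\Pi_{-\delta_{b_j}}$ near $|q|=1$, and we use it to replace the part $|q|\geq1$ of the corresponding annulus end. At infinity these $k$ sheets are the cones over the distinct circles $K_{\kappa(b_j+\eta c_j)}$, which form the family $D$.

Two sheets meet over the critical points of $\Phi_i-\Phi_j$. If $i,j\le m$, the difference is a nonzero multiple of $f$, so there are none. Otherwise $b_i\neq b_j$. For small $\eta$, all critical points then lie in the chart around $q_*$, where
$$\Phi_i-\Phi_j=\kappa u\big((b_i-b_j)v+\eta(c_i-c_j)\big).$$
There is exactly one, at $u=0$ and $v=-\eta(c_i-c_j)/(b_i-b_j)$. It is a nondegenerate saddle with critical value $0$. Our choice of the $c_j$ rules out triple points. We thus obtain $\binom k2-\binom m2$ transverse double points.

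\textit{Step 3: the sheets near $\Pi_{\pi/2}$.} Apply $\tau$ to the sheets of Step 2. This adds $m$ more disks and modifies one end of each annulus of the second family. It produces the family $E$ and another $\binom k2-\binom m2$ double points.

Near the origin, the disks of Step 2 and their images under $\tau$ are the affine planes
\begin{equation}\label{eq:affine}
\{p=(\kappa\eta c_i,0)\}\quad\text{and}\quad\{q=(0,-\kappa\eta c_j)\},\qquad 1\le i,j\le m.
\end{equation}
They meet in $m^2$ distinct transverse double points.

There are no further intersections. For small $\kappa$, the parts of the new sheets outside the unit ball lie in thin cones around $\Pi_0$ and $\Pi_{\pi/2}$. These cones are disjoint from each other and from the cones over $P$ and $N$. As $\eta\to0$, the disks converge to $\Pi_0$ and $\Pi_{\pi/2}$, which miss the unmodified parts of the annuli. The total number of double points is therefore
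$$2\binom k2-2\binom m2+m^2=k^2-k+m.$$

Every annulus joins a circle of $D\cup P$ to a circle of $E\cup N$. So we have an oriented filling of $\Lambda_{k,m}$. The $m^2$ double points near the origin are positive, since circles of $D$ and $E$ have linking number $1$.

\textit{Step 4: actions and indices.} On the sheets of Step 2 use the primitives \eqref{eq:primitive}, and transport them by $\tau$ to the sheets of Step 3. Each component is a disk or an annulus and contains at most one of these sheets, so the primitives extend to the whole domain.

The saddles have critical value $0$, so the corresponding double points have action $0$. On the planes \eqref{eq:affine}, the primitives are multiples of $q_1$ and of $p_2$ respectively. Both vanish at the intersection points, so these double points also have action $0$. Lemma~\ref{lem:constants} now makes the filling exact without changing any action.

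The Maslov class vanishes because the boundary circles have rotation number $0$ and generate the first homology. Give all sheets of Step 2 the Maslov potential $0$. By \eqref{eq:index}, their double points have index $0$, and in particular they are positive. Transport these potentials by $\tau$, and shift them all by one integer so that the double points near the origin have index $0$. This is compatible with the orientations because those double points are positive. The potentials extend over the annuli of the last two families. On the annuli of the first family, which meet nothing, take any potentials compatible with the orientation. All double points now have index $0$. \qed

\subsection{Proof of Theorem~\ref{thm:main}(2)}
Let $L$ be an oriented, immersed Lagrangian filling of $\Lambda_{k,m}$. By \eqref{eq:tb} and Lemma~\ref{lem:links}, $\chi(L)$ is even. Suppose, for a contradiction, that
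$$\chi(L)\geq 2m+4p_-+2.$$
Each of the sublinks $D\cup P$, $E\cup N$ and $P\cup N$ contains half of the components. By Proposition~\ref{prop:count}, each contains the boundaries of at least $m+1\geq2$ clean components of $L$. We will use two facts about distinct clean components $S$ and $S'$:
\begin{enumerate}
\item[(a)] $\chi(S)\geq-\tb(\dd S)$, with equality if and only if $S$ is embedded;
\item[(b)] $\lk(\dd S,\dd S')\geq0$, with equality if and only if $S\cap S'=\emptyset$.
\end{enumerate}
The first is \eqref{eq:tb} applied to $S$. The second holds because the linking number counts the intersection points, all of which are positive.

\textit{Step 1: two disks.} Let $S$ be a clean component with $h$ boundary circles, all in $D\cup P$. The linking numbers within $D\cup P$ are nonpositive, so $\tb(\dd S)\le-h$. By (a),
$$h\le-\tb(\dd S)\le\chi(S)\le 2-h.$$
Hence $h=1$ and $S$ is an embedded disk. There are at least two such disks. A circle of $P$ links every other circle of $D\cup P$ negatively, so by (b) their boundaries lie in $D$. Fix one of these disks and call it $\Delta$.

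The same argument for $E\cup N$ gives a clean, embedded disk $\Delta'$ with boundary in $E$.

\textit{Step 2: the annuli.} Let $S$ be a clean component whose boundary consists of $n_P$ circles of $P$ and $n_N$ circles of $N$. By Lemma~\ref{lem:links},
$$\lk(\dd S,\dd\Delta)=n_N-n_P,\qquad \lk(\dd S,\dd\Delta')=n_P-n_N,\qquad \tb(\dd S)=-(n_P-n_N)^2.$$
By (b), $n_P=n_N$ and $S$ is disjoint from $\Delta\cup\Delta'$. Then (a) gives $0\le\chi(S)\le2-2n_P$. So $n_P=n_N=1$, and $S$ is an embedded annulus.

\textit{Step 3: the contradiction.} There are at least $m+1$ such annuli, and $N$ has only $m$ near circles. One of the annuli, say $A$, therefore has a far boundary circle. Thus $\dd A=C_\alpha\cup C_\beta$ with $0<\alpha<\frac\pi2<\beta<\pi$.

Write $\dd\Delta=K_c$ and $\dd\Delta'=\tau(K_{c'})$. Letting $c$ and $c'$ tend to $0$ is a Legendrian isotopy from $\dd\Delta\cup\dd A\cup\dd\Delta'$ to $C_0\cup C_\alpha\cup C_\beta\cup C_{\pi/2}$. Since $A$ is disjoint from $\Delta\cup\Delta'$, this contradicts Theorem~\ref{thm:annulus}, and part (2) is proved.

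Finally, if $L$ has $p$ double points and all are positive, then \eqref{eq:tb} gives
$$p=k^2-k+\tfrac12\chi(L)\le k^2-k+m.$$
Together with part (1), this proves the last assertion of Theorem~\ref{thm:main}. \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:reverse}]
The filling $L$ in question has $\chi(L)=2m$ and only positive double points. Suppose that it arises from surgery on an immersed Lagrangian filling $L^\times$. The domain of $L^\times$ is obtained from that of $L$ by replacing an annulus with two disks. It therefore inherits an orientation, and $\chi(L^\times)=2m+2$. By \eqref{eq:tb}, the additional double point is positive. This contradicts Theorem~\ref{thm:main}(2).

Allowing closed components in $L^\times$ would not help. A closed component has algebraic intersection number $0$ with every other component, so by positivity it is disjoint from them. A closed component would then remain after the surgery.

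For the smooth surfaces, take the filling of $\Lambda_{k,k}$ with $k^2-k+m+j$ double points from Theorem~\ref{thm:main}(1). It has Euler characteristic $2m+2j$. Transport it by the smooth isotopy of Lemma~\ref{lem:links}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
The smooth surface comes in the same way from the filling of $\Lambda_{k,k}$ with $k^2$ double points. If $L$ is an oriented, immersed Lagrangian filling of $\Lambda_{k,1}$ with $\chi(L)=2k$, then $p_+-p_-=k^2$ by \eqref{eq:tb}, and $2p_-\geq k-1$ by Theorem~\ref{thm:main}(2). Hence $p_++p_-\geq k^2+k-1$.
\end{proof}

\end{document}
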